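\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Orb}{\mathcal{O}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{thm}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Isolation of Euclidean minima in real quadratic and complex cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Euclidean minimum, inhomogeneous minimum, isolation, binary quadratic forms, toral automorphisms.\\
\indent\emph{2020 Subject Classification:} Primary 11J20, Secondary 11H50, 37D20.}

\begin{document}

\begin{abstract}
Barnes and Swinnerton-Dyer conjectured that the Euclidean minimum of a real quadratic field is rational and isolated. We prove that it is isolated if and only if the set of extremal points is countable, and that it is then rational. The same holds for all full modules in real quadratic and complex cubic fields. The conjecture itself remains open: what is left is to exclude an uncountable extremal set. The proof combines a norm identity, which prevents the minimum from being attained on a heteroclinic orbit, with a descent on invariant sets.
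\end{abstract}

\maketitle

\section{Introduction}

The Euclidean minimum of a number field $K$ with ring of integers $\Z_K$ is
\begin{equation}\label{eq:classical}
\sup_{\xi\in K}\ \min_{\lambda\in\Z_K}\ |N_{K/\Q}(\xi+\lambda)|.
\end{equation}
It measures how small a remainder can be guaranteed in division. Every number under the supremum is rational. It is not known in general whether the supremum is rational, or whether a gap separates it from the smaller values.

For real quadratic fields, and more generally for indefinite binary quadratic forms with rational coefficients, Barnes and Swinnerton-Dyer \cite{BSD1,BSD2} computed many such minima, using the action of the units on a torus. They conjectured in 1952 that the minimum is always rational and isolated. Godwin \cite{Godwin} showed that the second minimum need not be isolated. Lemmermeyer \cite{Survey,Rings} gives accounts of this work and of later computations.

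Much more is known when the unit group is larger. Using Berend's rigidity theorem \cite{Berend}, Cerri \cite{Cerri} proved rationality for all fields of unit rank at least two, and isolation for those that are not CM. Shapira and Wang \cite{SW} proved isolation for all fields of unit rank at least three. In unit rank one there is a single hyperbolic map, and no such rigidity. For a generic function on a horseshoe, Moreira \cite{Moreira} showed that the analogous extremal value is isolated and comes from a periodic orbit. The norm form, however, cannot be perturbed.

In this paper, we show that the conjecture depends only on the cardinality of the set of extremal points. We first fix notation.

\begin{defi}\label{defi:basic}
Let $K\subset\R$ be a real quadratic field, with conjugation $\xi\mapsto\xi'$. We embed $K$ in $V=\R^2$ by $\xi\mapsto(\xi,\xi')$ and call the points of the image \emph{rational}. The remaining points of $K\times K$ are called \emph{connecting}.

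Let $\Lambda\subset K$ be a \emph{full module}, that is, the $\Z$-span of a $\Q$-basis, viewed as a lattice in $V$. Put $N(x,y)=|xy|$ and
\[
m(P)=\inf_{\lambda\in\Lambda}N(P+\lambda),\qquad M=\max_{P\in V}m(P).
\]
The maximum exists because $m$ is upper semicontinuous and $\Lambda$-periodic. A point $P$ is \emph{extremal} if $m(P)=M$, and \emph{critical} if $N(P)=m(P)=M$. We write $E\subset V/\Lambda$ for the set of extremal points modulo $\Lambda$. We say that $M$ is \emph{isolated} if $m$ takes no value in some interval $(t,M)$ with $t<M$.
\end{defi}

For $\Lambda=\Z_K$, the number $M$ equals \eqref{eq:classical}; see \cite{BSD2,vdL}. Allowing arbitrary $\Lambda$ covers, up to a rational factor, all rational indefinite binary forms that do not represent zero.

\begin{thm}\label{thm:quadratic}
Let $\Lambda$ be a full module in a real quadratic field $K$. The following are equivalent:
\begin{enumerate}
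\item $M$ is isolated,
\item $E$ is countable,
\item every extremal point has both coordinates in $K$,
\item every critical point is rational,
\item for some $t<M$, the set $\{m\geq t\}$ has Hausdorff dimension zero.
\end{enumerate}
If these conditions hold, then $M$ is rational, and $E$ contains a finite, nonzero number of rational points.
\end{thm}

In particular, the isolation conjecture implies the rationality conjecture. The implication $(4)\Rightarrow(1)$ is a form of the classical isolation argument (see \cite{BSD2} and \cite[Chapter XI]{Cassels}). It already covers the case of finite $E$, since a finite set invariant under the units consists of rational points. To our knowledge, the implications from each of (1), (2), (3) and (5) to (4) are new. Countably infinite extremal sets do occur; see Section \ref{sec:examples}.

Theorem \ref{thm:quadratic} falls short of the conjecture of Barnes and Swinnerton-Dyer, because we do not prove that $E$ is always countable. It shows that a counterexample must have uncountably many extremal points, and that all of the sets $\{m\ge t\}$ with $t<M$ must then have positive dimension. Theorem \ref{thm:main} below extends the result to complex cubic fields.

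\subsection{An outline of the method}\label{sec:outline}

Fix a unit $\varepsilon>1$ with $\varepsilon'>0$ and $\varepsilon\Lambda=\Lambda$, and let $T(x,y)=(\varepsilon x,\varepsilon' y)$. Then $T$ preserves $N$ and $m$, and it acts on the torus $V/\Lambda$. Its periodic points are exactly the rational points. At a rational point $P$ the numbers $N(P+\lambda)$ are rational with bounded denominator, so $m(P)$ is rational and is attained. It is positive if $P\notin\Lambda$, so $M>0$.

The theorem rests on three lemmas. The first is arithmetic and the other two are dynamical.

\begin{lemma}\label{lemma:norm}
Let $K$ be real quadratic, and let $P$ be a connecting point with $m(P)>0$. The infimum defining $m(P)$ is attained if and only if $m(P)$ is irrational.
\end{lemma}

\begin{lemma}\label{lemma:isolation}
If every critical point is rational, then $M$ is isolated, and $E$ contains only finitely many rational points.
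\end{lemma}

\begin{lemma}\label{lemma:structure}
Suppose that $E$ is countable, or that $M$ is isolated, or that $\{m\geq t\}$ has Hausdorff dimension zero for some $t<M$. Then every extremal point is rational or connecting.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:norm}]
Write $P=(x,y)$, so that $x,y\in K$ and $y\neq x'$, and put $t=m(P)$. Consider the rational points $P^+=(x,x')$ and $P^-=(y',y)$. Let $p\geq1$ be a common period for them. Modulo $\Lambda$ we have
\begin{equation}\label{eq:ends}
\begin{aligned}
T^{kp}P&\equiv\big(x,\ x'+\varepsilon^{-kp}(y-x')\big),\\
T^{-kp}P&\equiv\big(y'+\varepsilon^{-kp}(x-y'),\ y\big).
\end{aligned}
\end{equation}
Both right-hand sides have $N\geq t$. Letting $k\to\infty$ gives
\begin{equation}\label{eq:twonorms}
|xx'|\geq t,\qquad |yy'|\geq t.
\end{equation}

Suppose that the infimum is attained and that $t$ is rational. After translating $P$ by an element of $\Lambda$, we may assume that $|xy|=t$. Then $xy$ is rational, so $x'y'=xy$, and
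\[
|xx'|\,|yy'|=|xy|\,|x'y'|=t^2.
\]
Hence equality holds in \eqref{eq:twonorms}. From $|xx'|=|xy|\neq0$ and $y\neq x'$ we get $y=-x'$. The first line of \eqref{eq:ends}, with $k=1$, now gives
\[
m(P)\leq t\,|1-2\varepsilon^{-p}|<t,
\]
a contradiction.

Conversely, suppose that the infimum is not attained. Choose distinct $\lambda_j\in\Lambda$ with $N(P+\lambda_j)\to t$. Choose $n_j$ so that the first coordinate of $W_j=T^{n_j}(P+\lambda_j)$ has absolute value in $[1,\varepsilon)$. The points $W_j$ are bounded. Since $\Lambda$ is discrete, $|n_j|\to\infty$. By \eqref{eq:ends}, any limit point $W$ of the $W_j$ lies, modulo $\Lambda$, on the finite orbit of $P^+$ or of $P^-$. Thus $W$ is rational, and so is $t=N(W)$.
\end{proof}

Equation \eqref{eq:ends} explains the terminology: the orbit of a connecting point runs from one periodic orbit to another, or back to the same one.

Lemma \ref{lemma:isolation} is proved in Section \ref{sec:isolation}. Near a rational critical point, any displacement towards a coordinate axis is magnified by $T$ or by $T^{-1}$, until it lowers the norm by a definite factor.

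Lemma \ref{lemma:structure} is proved in Section \ref{sec:structure}. Its main step is to exclude cycles of extremal connecting points. By Lemma \ref{lemma:norm}, the norm is strictly larger than $M$ along each connection. By Section \ref{sec:isolation}, the connections approach their periodic ends from the side on which the norm increases. A periodic orbit following the cycle would therefore have $m>M$. On the other hand, an extremal point that is neither rational nor connecting produces such a cycle under either of the first two hypotheses of the lemma. It also produces a Cantor set that contradicts the third.

\subsection{General setting}\label{sec:setting}

Let $K\subset\R$ now be either a real quadratic field or a cubic field with one complex place. Put $(\F,s)=(\R,1)$ in the first case and $(\F,s)=(\mathbb C,2)$ in the second. Let $\xi\mapsto\xi'\in\F$ be an embedding other than the inclusion. We take
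\[
V=\R\times\F,\qquad N(x,y)=|x|\,|y|^s,
\]
with the maximum norm on $V$. Rational, extremal and critical points, and $m$, $M$, $E$ and isolation, are defined as in Definition \ref{defi:basic}. We use the same letter for a point of $V$ and its class in $V/\Lambda$, and speak of a \emph{lift} when the distinction matters.

As before, $T(x,y)=(\varepsilon x,\varepsilon'y)$ for a unit $\varepsilon>1$ preserving $\Lambda$, with $\varepsilon'>0$ in the quadratic case. The remarks that open Section \ref{sec:outline} remain valid. In the cubic case every $\varepsilon^n$ with $n\neq0$ generates $K$, so no nonzero power of $\varepsilon'$ is real.

\begin{defi}
A point is \emph{forward rational} if it has the form $P^++(0,b)$ with $P^+$ rational and $b\in\F$. It is \emph{backward rational} if it has the form $P^-+(a,0)$ with $P^-$ rational and $a\in\R$. It is \emph{connecting} if it has both properties but is not rational. The periodic orbits of $P^-$ and $P^+$ are then its \emph{initial} and \emph{final} orbits.
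\end{defi}

For quadratic fields this agrees with Definition \ref{defi:basic}. Since either coordinate determines an element of $K$, the point $P^++(0,b)$ is rational only if $b=0$, and $P^-+(a,0)$ is rational only if $a=0$. The set $E$ is compact and $T$-invariant, so it contains the initial and final orbits of each of its connecting points.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a full module in a real quadratic or complex cubic field. The following are equivalent:
\begin{enumerate}
\item $M$ is isolated,
\item $E$ is countable,
\item every extremal point is rational or connecting,
\item every critical point is rational,
\item for some $t<M$, the set $\{m\geq t\}$ has Hausdorff dimension zero.
\end{enumerate}
If these conditions hold, then $M$ is rational, and $E$ contains a finite, nonzero number of rational points. In the cubic case it contains no other points.
\end{thm}

\begin{proof}
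Lemmas \ref{lemma:isolation} and \ref{lemma:structure} will be proved in this generality. By the latter, each of (1), (2) and (5) implies (3).

Assume (3). Each extremal point has first coordinate in $K$ and second coordinate in $K'$, which gives (2). Moreover, $E$ contains a rational point, so $M$ is rational. In the quadratic case, Lemma \ref{lemma:norm} shows that no connecting point is critical. In the cubic case, Lemma \ref{lemma:signs} below shows that no connecting point is even extremal. In both cases we obtain (4).

By Lemma \ref{lemma:isolation}, (4) implies (1) and the finiteness statement. Finally, (1) and (2) together imply (5).
\end{proof}

We record two consequences of the invariance under $T$. Let
\[
B=\{(x,y)\in V: |x|\leq\varepsilon,\ |y|^s\leq M+1\},
\]
and let $B^+$ be the closed $1$-neighborhood of $B$. Every point with $N\leq M+1$ has a $T$-iterate in $B$: if $x\neq0$, arrange that $1\le|x|<\varepsilon$, and if $x=0$, iterate forward. Since $m\leq M$ everywhere,
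\begin{equation}\label{eq:box}
m(P)=\inf\{N(W): W\in B\text{ is a lift of }T^nP\text{ for some }n\in\Z\}.
\end{equation}
Let $C_0$ be a Lipschitz constant for $N$ on $B^+$. Every lift of a point of $E$ has $N\geq M$. So, for $0<\delta\leq1$, \eqref{eq:box} gives
\begin{equation}\label{eq:near}
d(T^nP,E)\leq\delta\text{ for all }n\in\Z\quad\Longrightarrow\quad m(P)\geq M-C_0\delta.
\end{equation}

\subsection{Examples}\label{sec:examples}

The following examples are not used in the proofs.

\begin{example}
For the ring of integers of $\Q(\sqrt{13})$, one has $M=1/3$, and $E$ is countably infinite \cite{BSD1,Survey}. Thus ``countable'' cannot be replaced by ``finite'' in Theorem \ref{thm:quadratic}. At all but finitely many points of $E$, the infimum $m=1/3$ is not attained. By the theorem, the same happens whenever $E$ is countably infinite.
\end{example}

\begin{example}
The implication from countability to isolation is not a general fact about hyperbolic systems. On sequences $w\in\{0,1\}^\Z$, consider
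\[
\mu(w)=\inf_{n\in\Z}\Big(-w_n\sum_{k\geq1}2^{-k}w_{n+k}\Big).
\]
The maximum of $\mu$ is $0$. It is taken exactly on the countably many sequences containing at most one $1$. A sequence with exactly two $1$'s, at distance $k$, has $\mu=-2^{-k}$, so the maximum is not isolated. Here the infimum is attained along a homoclinic orbit, which is what Lemma \ref{lemma:norm} excludes for norm forms.
\end{example}

\section{Proof of Lemma \ref{lemma:isolation}}\label{sec:isolation}

We begin with the local picture at a rational critical point. The argument is the classical one \cite{BSD2,Cassels}, in the form that we will need.

\begin{lemma}\label{lemma:quadrant}
Let $Z=(x_0,y_0)$ be a rational critical point. There exist $r>0$ and $c<1$ with the following property. If
\[
W=\big(x_0(1+\sigma),\,y_0(1+\tau)\big),\qquad |\sigma|,|\tau|\leq r,\qquad m(W)>cM,
\]
then $\sigma\geq0$. Moreover, $\tau\geq0$ in the quadratic case and $\tau=0$ in the cubic case. In particular $N(W)\geq M$, with equality only if $W=Z$.
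\end{lemma}

\begin{proof}
Let $p\geq 1$ be a period of $Z$, and put $\alpha=\varepsilon^p$ and $\beta=(\varepsilon')^{-p}$, so that $\alpha>1$ and $|\beta|>1$. Since $T^{kp}W\equiv Z+T^{kp}(W-Z)$ modulo $\Lambda$,
\begin{equation}\label{eq:iterates}
m(W)\leq M\,|1+\alpha^k\sigma|\,|1+\beta^{-k}\tau|^s\qquad\text{for all }k\in\Z.
\end{equation}
Call $\sigma$ or $\tau$ \emph{bad} if it violates the conclusion. We claim that there are $r_0>0$ and $0<c_0<1$ such that:
\begin{itemize}
\item if $\sigma$ is bad and $|\sigma|\leq r_0$, then $|1+\alpha^k\sigma|\leq c_0$ for some $k\geq0$;
\item if $\tau$ is bad and $|\tau|\leq r_0$, then $|1+\beta^k\tau|\leq c_0$ for some $k\geq0$.
\end{itemize}

If $-1<\sigma<0$, choose $k\geq0$ with $\alpha^{-1}\leq\alpha^k|\sigma|<1$. Then $|1+\alpha^k\sigma|\leq1-\alpha^{-1}$. The same choice works for $\tau$ in the quadratic case, where $\beta=\alpha$.

In the cubic case, $\arg\beta$ is an irrational multiple of $\pi$. Hence there is an integer $q$, independent of $\tau\neq0$, such that among any $q$ consecutive values of $k$ there is one for which $w=\beta^k\tau$ has argument within $\pi/3$ of $\pi$. If $|\tau|$ is small enough, there are $q$ consecutive values $k\geq0$ with $\frac12|\beta|^{-q}\leq|\beta^k\tau|\leq\frac12$. For one of these,
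\[
|1+w|^2\leq1-|w|+|w|^2\leq1-\tfrac14|\beta|^{-q}.
\]
This proves the claim.

Choose $r\leq r_0$ so that $c=c_0(1+r)^2<1$. If $\sigma$ is bad, use \eqref{eq:iterates} with the $k$ given by the claim. If $\tau$ is bad, use it with $-k$. In either case one factor is at most $c_0$ and the other is at most $(1+r)^2$, so $m(W)\leq cM$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:isolation}]
Suppose that $m(P_j)<M$ and $m(P_j)\to M$. By \eqref{eq:box}, there are $W_j\in B$ with
\[
m(P_j)=m(W_j)\leq N(W_j)<M.
\]
Pass to a subsequence converging to a point $Z$. Then $N(Z)=M$, and $m(Z)=M$ by upper semicontinuity. So $Z$ is critical, and hence rational. For large $j$, Lemma \ref{lemma:quadrant} gives $N(W_j)\geq M$, a contradiction. Thus $M$ is isolated.

The critical points in $B$ form a compact set. It is discrete by Lemma \ref{lemma:quadrant}, and therefore finite. Every rational point of $E$ has a critical lift, and some iterate of this lift lies in $B$. Hence the rational points of $E$ form finitely many periodic orbits.
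\end{proof}

Lemma \ref{lemma:quadrant} also controls the ends of an extremal connecting orbit.

\begin{lemma}\label{lemma:signs}
Let $H=P^-+(a,0)=P^++(0,b)$ be an extremal connecting point. Then $K$ is quadratic. Furthermore:
\begin{enumerate}
\item $x_0a>0$ for every critical lift $(x_0,y_0)$ of a point of the initial orbit,
\item $y_0b>0$ for every critical lift $(x_0,y_0)$ of a point of the final orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of the final orbit are rational and extremal, so they have critical lifts. Let $(x_0,y_0)$ be one. For arbitrarily large $n$, the point $(x_0,y_0+(\varepsilon')^nb)$ is a lift of $T^nH$, and is therefore extremal. Since $b\neq0$, Lemma \ref{lemma:quadrant} rules out the cubic case, and gives $y_0b>0$ in the quadratic case. For the initial orbit, use the lifts $(x_0+\varepsilon^{-n}a,y_0)$ of $T^{-n}H$.
\end{proof}

\section{Proof of Lemma \ref{lemma:structure}}\label{sec:structure}

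In Section \ref{sec:cycles} we show that $E$ never contains a cycle of connecting points. We treat countable $E$ in Section \ref{sec:descent}, and the other two hypotheses in Section \ref{sec:homoclinic}. The orbits constructed below are explicit, linear instances of the shadowing lemma of Anosov and Bowen \cite{Bowen}.

\subsection{Chains and cycles}\label{sec:cycles}

\begin{defi}
A \emph{cycle} is a list of connecting points $H_1,\dots,H_q$, with $q\geq1$, such that the final orbit of each $H_j$ is the initial orbit of $H_{j+1}$, indices being taken modulo $q$. A point that forms a cycle by itself is \emph{homoclinic}.
\end{defi}

\begin{lemma}\label{lemma:glue}
Fix a finite set of connecting points of $V/\Lambda$. For $j\in\Z$, let
\[
H_j=P_j^-+(a_j,0)=P_j^++(0,b_j)
\]
belong to this set. Let $t_j$ be integers with $t_{j+1}-t_j\geq L\geq1$ and $T^{t_{j+1}-t_j}P_j^+=P_{j+1}^-$. Then there is a $T$-orbit $(Z_n)_{n\in\Z}$ in $V/\Lambda$ such that, for all $j$ and $n$,
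\begin{align}
Z_n&=T^{n-t_j}H_j+\Big(\sum_{i>j}\varepsilon^{n-t_i}a_i,\ \sum_{i<j}(\varepsilon')^{n-t_i}b_i\Big)\label{eq:glueH}\\
&=T^{n-t_j}P_j^++\Big(\sum_{i>j}\varepsilon^{n-t_i}a_i,\ \sum_{i\leq j}(\varepsilon')^{n-t_i}b_i\Big).\label{eq:glueP}
\end{align}
If $t_j$ is nearest to $n$ among the $t_i$, then $d(Z_n,T^{n-t_j}H_j)\leq C\theta^{L/2}$. Here $\theta=\max(\varepsilon^{-1},|\varepsilon'|)<1$, and $C$ depends only on $T$ and the finite set.
\end{lemma}

\begin{proof}
All of the series converge geometrically. The right-hand sides of \eqref{eq:glueH} and \eqref{eq:glueP} agree because $H_j=P_j^++(0,b_j)$. Also,
\[
T^{n-t_j}P_j^++(\varepsilon^{n-t_{j+1}}a_{j+1},0)=T^{n-t_{j+1}}H_{j+1},
\]
so \eqref{eq:glueP} for $j$ agrees with \eqref{eq:glueH} for $j+1$. Thus $Z_n$ does not depend on $j$. Either formula shows that $Z_{n+1}=TZ_n$. The estimate follows from \eqref{eq:glueH}, since $t_{j+1}-n\geq L/2$ and $n-t_{j-1}\geq L/2$.
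\end{proof}

\begin{lemma}\label{lemma:nocycle}
There is no cycle of extremal points.
\end{lemma}

\begin{proof}
Suppose that $H_1,\dots,H_q$ is such a cycle. By Lemma \ref{lemma:signs}, $K$ is quadratic. Let $\Orb\subset E$ be the union of the initial and final orbits. It is a finite set of rational points, so $M$ is rational. By Lemma \ref{lemma:norm},
\begin{equation}\label{eq:strict}
N(W)>M\quad\text{for every lift $W$ of every iterate of every $H_j$.}
\end{equation}

Extend the cycle periodically to $j\in\Z$. Given $L$, choose times $t_j$ as in Lemma \ref{lemma:glue}, with gaps $t_{j+1}-t_j$ that are periodic in $j$. The resulting orbit $(Z_n)$ is periodic, so it has only finitely many lifts in $B$. We show that, for large $L$, all of them have $N>M$. This contradicts \eqref{eq:box}, since $m(Z_0)\leq M$.

The set $\Orb$ has finitely many lifts in $B^+$. Those that are not critical have $N>M$. Choose $0<\delta<1$ such that $N>M$ on the $\delta$-neighborhood of each of these. Then choose an integer $\ell\geq1$ with
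\[
\frac{\varepsilon^{-\ell}}{1-\varepsilon^{-1}}\,\max_i\max(|a_i|,|b_i|)<\delta.
\]
Neither $\delta$ nor $\ell$ depends on $L$. We distinguish two kinds of times $n$.

First suppose that $t_j+\ell\leq n\leq t_{j+1}-\ell$ for some $j$. Write \eqref{eq:glueP} as
\[
Z_n=T^{n-t_j}P_j^++(u,v).
\]
Then $|u|,|v|<\delta$. If $L$ is large, each of the two series is dominated by its leading term. So $u$ has the sign of $a_{j+1}$, $v$ has the sign of $b_j$, and neither vanishes. A lift of $Z_n$ in $B$ has the form $(x_0+u,y_0+v)$, where $(x_0,y_0)\in B^+$ is a lift of $T^{n-t_j}P_j^+$. If $(x_0,y_0)$ is not critical, then $N(x_0+u,y_0+v)>M$ by the choice of $\delta$. If it is critical, then Lemma \ref{lemma:signs}, applied to $H_{j+1}$ and to $H_j$, gives $x_0u>0$ and $y_0v>0$. Hence
\[
N(x_0+u,y_0+v)>|x_0y_0|=M.
\]

Now suppose that $|n-t_j|<\ell$ for some $j$. The points $T^kH_i$ with $|k|<\ell$ have finitely many lifts in $B^+$, and these have $N>M$ by \eqref{eq:strict}. By Lemma \ref{lemma:glue}, the distance from $Z_n$ to $T^{n-t_j}H_j$ tends to $0$ uniformly as $L\to\infty$. So, for large $L$, the lifts of $Z_n$ in $B$ again have $N>M$.
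\end{proof}

\subsection{Descent in a countable extremal set}\label{sec:descent}

For a rational point $O\in V/\Lambda$, let $p(O)$ denote its least period.

\begin{defi}
A nonempty compact set $\Omega\subset E$ with $T\Omega\subset\Omega$ is \emph{open-ended} if, for every rational point $O\in\Omega$, it contains a point $O+(a,0)$ with $1\leq|a|\leq\varepsilon^{p(O)}$.
\end{defi}

\begin{lemma}\label{lemma:limits}
Let $A_1\supset A_2\supset\cdots$ be subsets of $E$ of one of the following kinds:
\begin{enumerate}
\item $A_k=\{T^nP:n\geq k\}$, where $P$ is not forward rational,
\item $A_k=\bigcup_{j\geq k}\Orb_j$, where $\Orb_1,\Orb_2,\dots$ are distinct periodic orbits.
\end{enumerate}
Then $\bigcap_kA_k$ is empty, and $\bigcap_k\overline{A_k}$ is open-ended.
\end{lemma}

\begin{proof}
The first assertion is clear, since in (1) the point $P$ is not periodic. The set $\Omega=\bigcap_k\overline{A_k}$ is nonempty and compact, and $T\Omega\subset\Omega$.

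Let $O\in\Omega$ be rational, and put $p=p(O)$. Choose points $O+(u_k,v_k)\in A_k$ with $(u_k,v_k)\to0$. We claim that $u_k\neq0$ for large $k$. In case (1), this holds because no iterate of $P$ is forward rational. In case (2), the equality $u_k=0$ forces $v_k=0$, and hence $O\in A_k$, which fails for large $k$.

For large $k$, apply a nonnegative power of $T^p$ to obtain a point $O+(a_k,w_k)\in A_k$ with $1\leq|a_k|\leq\varepsilon^p$ and $|w_k|\leq|v_k|$. A subsequence converges to a point $O+(a,0)$ of the required form. This point lies in every $\overline{A_k}$.
\end{proof}

\begin{lemma}\label{lemma:countable}
If $E$ is countable, then every extremal point is rational or connecting.
\end{lemma}

\begin{proof}
Suppose that some extremal point is not forward rational. By Lemma \ref{lemma:limits}, an open-ended set exists. By compactness, the intersection of a chain of open-ended sets is open-ended. Zorn's lemma therefore gives a minimal open-ended set $\Omega$. Being countable and compact, $\Omega$ has an isolated point $Z$.

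We claim that $\Omega$ contains no sequence $(A_k)$ as in Lemma \ref{lemma:limits}. If it did, minimality would give $\bigcap_k\overline{A_k}=\Omega$. The isolated point $Z$ would lie in every $\overline{A_k}$, and hence in every $A_k$, which is impossible.

It follows that every point of $\Omega$ is forward rational, and that $\Omega$ contains only finitely many periodic orbits. It contains at least one, because it is closed and forward invariant. For each rational $O\in\Omega$, the point $O+(a,0)\in\Omega$ given by open-endedness is backward rational, forward rational, and not rational. It therefore connects the orbit of $O$ to a periodic orbit in $\Omega$. Following these connections among finitely many orbits, we find a cycle. This contradicts Lemma \ref{lemma:nocycle}.

Thus every extremal point is forward rational. To see that every extremal point is backward rational, repeat the argument with $T^{-1}$ in place of $T$. In the definition of an open-ended set, use the points $O+(0,b)$ with $1\leq|b|\leq|\varepsilon'|^{-p(O)}$.
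\end{proof}

\subsection{Homoclinic points near the extremal set}\label{sec:homoclinic}

Suppose that points $P_n\in V/\Lambda$, for $n\in\Z$, satisfy
\[
P_{n+1}=TP_n+(a_n,b_n),\qquad |a_n|,|b_n|\leq\eta.
\]
We call $(P_n)$ an \emph{$\eta$-pseudo-orbit}, with \emph{jumps} $(a_n,b_n)$. Substitution shows that
\begin{equation}\label{eq:shadow}
Z_n=P_n+\Big(\sum_{k\geq n}\varepsilon^{n-k-1}a_k,\ -\sum_{k<n}(\varepsilon')^{n-k-1}b_k\Big)
\end{equation}
is a $T$-orbit. It satisfies $d(Z_n,P_n)\leq C_1\eta$, where $C_1=(1-\theta)^{-1}$.

\begin{lemma}\label{lemma:homoclinic}
Suppose that some extremal point is neither rational nor connecting. Then, for every $\delta>0$, there is a homoclinic point whose entire orbit lies within $\delta$ of $E$.
\end{lemma}

\begin{proof}
We treat the case of a point $P\in E$ that is not forward rational. The other case follows by reversing time.

Let $\eta>0$ be small. By compactness, after replacing $P$ by a forward iterate, there are times $0<n_1<n_2<\cdots$ with $d(T^{n_i}P,P)\leq\eta$. Repeat the segment $P,\dots,T^{n_1-1}P$ periodically and apply \eqref{eq:shadow}. We obtain a periodic point $O$ with $d(O,P)\leq C_1\eta$, whose orbit lies within $C_1\eta$ of $E$.

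For each $i$, consider the sequence
\[
P_n=\begin{cases}
T^nO,&n<0,\\
T^nP,&0\leq n<n_i,\\
T^{n-n_i}O,&n\geq n_i.
\end{cases}
\]
It is a $(C_1+1)\eta$-pseudo-orbit, with jumps only at $n=-1$ and $n=n_i-1$. Let $(Z_n)$ be given by \eqref{eq:shadow}. Then $d(Z_n,P_n)\leq C_2\eta$, where $C_2=C_1(C_1+1)$. So this orbit lies within $(C_1+C_2)\eta$ of $E$, and we may assume that this is less than $\delta$.

The second series in \eqref{eq:shadow} vanishes for $n<0$, and the first vanishes for $n\geq n_i$. Hence, for some $a$ and $b$,
\[
Z_0=O+(a,0),\qquad Z_{n_i}=O+(0,b).
\]
If $a\neq0$ for some $i$, then $Z_0$ is the required homoclinic point.

Otherwise $Z_0=O$ for every $i$, so that $d(T^nP,T^nO)\leq C_2\eta$ for all $n\geq0$. Write $T^nP=T^nO+w_n$, with $w_n\in V$ of norm at most $C_2\eta$. The vector $w_{n+1}-Tw_n$ lies in $\Lambda$, so it vanishes if $\eta$ is small enough. Then $T^nw_0$ is bounded for $n\geq0$, and the first coordinate of $w_0$ must be zero. Thus $P$ is forward rational, contrary to assumption.
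\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:structure}]
Suppose that some extremal point is neither rational nor connecting. We show that all three hypotheses fail. By Lemma \ref{lemma:countable}, $E$ is uncountable.

Let $t<M$, and choose $0<\delta\leq1/2$ with $M-2C_0\delta>t$. Let
\[
H=P^-+(a,0)=P^++(0,b)
\]
be the homoclinic point given by Lemma \ref{lemma:homoclinic}. We have $m(H)>t$ by \eqref{eq:near}, and $m(H)<M$ by Lemma \ref{lemma:nocycle}. Since $t$ was arbitrary, $M$ is not isolated.

Finally, put $p=p(P^+)$, and choose a large integer $g$ with $T^gP^+=P^-$. Apply Lemma \ref{lemma:glue} with every $H_j$ equal to $H$. Take $t_j=jg$ for $j\leq0$, and take arbitrary gaps $t_{j+1}-t_j\in\{g,g+p\}$ for $j\geq0$. If $g$ is large, all of the resulting orbits lie within $2\delta$ of $E$. By \eqref{eq:near}, they are contained in $\{m\geq t\}$. By \eqref{eq:glueH}, their points at time $0$ are
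\[
H+\Big(a\sum_{j\geq1}\varepsilon^{-t_j},\ v\Big),
\]
where $v$ does not depend on the choice of gaps. The sums $\sum_{j\geq1}\varepsilon^{-t_j}$ form the attractor of the two similarities
\[
z\mapsto\varepsilon^{-g}(1+z),\qquad z\mapsto\varepsilon^{-g-p}(1+z).
\]
For large $g$, these map $[0,2\varepsilon^{-g}]$ onto disjoint subintervals of itself, so the attractor has positive Hausdorff dimension. Since $a\neq0$, so does $\{m\geq t\}$.
\end{proof}

\end{document}
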